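\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\PL}{^{\mathsf{PL}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\tr}{tr}
\newcommand{\near}[1]{$\tilde\Theta(n^{#1})_{\langle\ref{thm:lo1}\rangle}$}
\newcommand{\exact}[1]{$\Theta(n^{#1})_{\langle\ref{thm:lo2}\rangle}$}

\title{Sharp Bounds for Coloring $d$-Embeddable Hypergraphs}
\author{Claude}
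\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We study the largest weak chromatic number of a $k$-uniform hypergraph on $n$ vertices that embeds into $\RR^d$. Let $d\ge3$, $m=\lceil d/2\rceil$ and $m<k\le d+1$. For piecewise linear embeddings we show that the answer is $n^{(m-1)/(k-1)}$ up to a factor $O((\log n)^{1/(k-1)})$ in this whole range. For $k=2m$, in every dimension, it is $\Theta(n^{(m-1)/(k-1)})$. In particular, tetrahedra in $\RR^3$ can require $\Theta(n^{1/3})$ colors. If the tetrahedra are embedded linearly, however, then $O((n/\log\log n)^{1/3})$ colors suffice. The two notions of embedding thus give different orders of magnitude, which answers a question of Heise, Panagiotou, Pikhurko and Taraz.

\section{Introduction}

By the Four Color Theorem \cite{AH}, embeddability in the plane bounds the chromatic number of a graph. Heise, Panagiotou, Pikhurko and Taraz \cite{HPPT} found that no constant bound exists for hypergraphs in higher dimensions, and asked how fast the number of colors can grow with the number of vertices.

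We first fix some notation. A set of vertices of a $k$-uniform hypergraph $H$ is \emph{independent} if it contains no edge, and $\alpha(H)$ is the largest size of such a set. The \emph{(weak) chromatic number} $\chi(H)$ is the least number of independent sets that cover $V(H)$. The subsets of edges are called \emph{faces}. They form a simplicial complex, which we identify with its underlying polyhedron.

\begin{defi}[Embeddings]
A \emph{linear embedding} of $H$ into $\RR^d$ is an injective map of its complex into $\RR^d$ that is affine on every face. A \emph{piecewise linear (PL) embedding} is an injective map that is affine on every simplex of some subdivision. We write $\chi_{d,k}(n)$ and $\chi\PL_{d,k}(n)$ for the maximum of $\chi(H)$ over all $k$-uniform $H$ on $n$ vertices with a linear or a PL embedding into $\RR^d$, respectively.
\end{defi}

Clearly $\chi_{d,k}(n)\le\chi\PL_{d,k}(n)$. Throughout, $d\ge3$ and $k\ge 2$ are fixed and
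\[m=\lceil d/2\rceil .\]
For $k\le m$ every hypergraph embeds linearly, and for $k>d+1$ not even one edge embeds. So the range of interest is $m<k\le d+1$.

The lower bound of \cite{HPPT} is $\chi_{d,k}(n)=\Omega(\log n/\log\log n)$ for $d\in\{2k-3,2k-2\}$. The upper bounds there include $\chi\PL_{d,d}(n)=O(n^{(d-2)/(d-1)})$ and $\chi\PL_{3,4}(n)=O(n^{1/2})$. That paper conjectures $\chi_{d,k}(n)=O(n^{\lceil(d-1)/2\rceil/(k-1)})$. It also asks whether the gap between logarithmic and polynomial bounds can be narrowed, and whether $\chi_{d,k}(n)$ and $\chi\PL_{d,k}(n)$ ever differ. Later, Lee and Nevo \cite{LN} proved that $\chi_{d,k}(n)$ is unbounded for $k\le d$ and that $\chi\PL_{d,d+1}(n)$ is unbounded. Dobbins and Lee \cite{DL} used the density Hales--Jewett theorem to show that $\chi_{d,d+1}(n)$ is unbounded for $d\ge4$. For the facets of a simplicial $d$-sphere, Briggs, Dobbins and Lee \cite{BDL} gave the upper bound $O(n^{(m-1)/d})$.

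Our results are as follows; see also Table~\ref{tab}.
\begin{enumerate}
\item For all $m<k\le d+1$ we have (Theorems~\ref{thm:up1} and~\ref{thm:lo1})
\[\Omega\Big(\big(n^{m-1}/\log n\big)^{\frac1{k-1}}\Big)\le\chi\PL_{d,k}(n)\le O\Big(n^{\frac{m-1}{k-1}}\Big).\]
\item If $k=2m$ or $(d,k)=(4,3)$, then $\chi\PL_{d,k}(n)=\Theta(n^{(m-1)/(k-1)})$ (Theorem~\ref{thm:lo2}).
\item We have $\chi_{3,4}(n)=O((n/\log\log n)^{1/3})$ (Theorem~\ref{thm:up2}). Hence $\chi\PL_{3,4}(n)/\chi_{3,4}(n)\to\infty$.
\end{enumerate}
The upper bound in the first item implies the conjecture of \cite{HPPT}. It is a routine consequence of Adiprasito's bound on face numbers \cite{Adi}. The new parts are the lower bounds and the third item.

\begin{table}[htbp]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lcccccc}
\toprule
$d\diagdown k$&3&4&5&6&7&8\\
\midrule
\textbf3&\near{1/2}&\exact{1/3}&1&1&1&1\\
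\textbf4&\exact{1/2}&\exact{1/3}&\near{1/4}&1&1&1\\
\textbf5&$\lceil n/2\rceil$&\near{2/3}&\near{1/2}&\exact{2/5}&1&1\\
\textbf6&$\lceil n/2\rceil$&\near{2/3}&\near{1/2}&\exact{2/5}&\near{1/3}&1\\
\textbf7&$\lceil n/2\rceil$&$\lceil n/3\rceil$&\near{3/4}&\near{3/5}&\near{1/2}&\exact{3/7}\\
\textbf8&$\lceil n/2\rceil$&$\lceil n/3\rceil$&\near{3/4}&\near{3/5}&\near{1/2}&\exact{3/7}\\
\bottomrule
\end{tabular}
\caption{The growth of $\chi\PL_{d,k}(n)$. A tilde hides a factor of at most $(\log n)^{1/(k-1)}$. The subscripts refer to the lower bounds; the upper bounds are those of Theorem~\ref{thm:up1}.}
\label{tab}
\end{table}

Section~\ref{sec:embed} contains the geometry: restrictions that embedded hypergraphs satisfy, and tools for building PL embeddings. Section~\ref{sec:weak} contains the bounds on the chromatic number, first the upper and then the lower ones.

\section{Embeddability}\label{sec:embed}

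We start with the number of edges. Let $f_j$ be the number of $j$-dimensional faces of a complex.

\begin{thm}[Adiprasito \cite{Adi}; see also \cite{AP,KX}]\label{thm:gks}
If a $j$-dimensional simplicial complex has a PL embedding into $\RR^{2j}$, then $f_j\le(j+2)f_{j-1}$.
\end{thm}

\begin{cor}\label{cor:edges}
A $k$-uniform hypergraph on $n$ vertices with a PL embedding into $\RR^d$ has $O(n^m)$ edges.
\end{cor}

\begin{proof}
We have $f_{m-1}\le n^m$. Apply Theorem~\ref{thm:gks} to the $j$-skeleton for $j=m,\dots,k-1$.
\end{proof}

In the next two lemmas, $H$ is a $4$-uniform hypergraph on $n$ vertices that is linearly embedded into $\RR^3$. Small perturbations preserve embeddings, so we assume that no four vertices are coplanar.

\begin{lem}\label{lem:link}
For every vertex $v$ and every vertex set $X$, at most $6|X|$ edges contain $v$ and two further vertices from $X$.
\end{lem}

\begin{proof}
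The pairs $xy$ for which $vxy$ is a face form a planar graph, as one sees on a small sphere around $v$. At most $3|X|$ of them lie in $X$, and a triangle lies in at most two tetrahedra.
\end{proof}

Call a vertex $c\notin P$ an \emph{apex} of the pair $P$ if $P\cup\{c\}$ is a face. The next lemma is the point at which linear embeddings differ from PL embeddings. Its proof is by dependent random choice and uses two known results.
\begin{itemize}
\item (Matou\v sek \cite{Mat}.) For $4\le s<n$, any $n$ points in general position in $\RR^3$ can be partitioned into cells of between $s$ and $2s$ points, such that every plane meets the convex hulls of $O((n/s)^{2/3})$ cells.
\item (Kostochka and Pyber \cite{KP}.) For every $\varepsilon>0$ there is an integer $\kappa$ such that every graph with $n$ vertices and at least $\kappa n^{1+\varepsilon}$ edges contains a subdivision of $K_5$ with at most $\kappa$ vertices.
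\end{itemize}

\begin{lem}\label{lem:apex}
There are absolute constants $\gamma\in(0,1)$ and $L_0\ge2$ such that for $L_0\le L\le\sqrt n$ the following holds. The set $V(H)$ has a partition into cells of size $O(n/L)$ for which only $O(n^{7/6})$ pairs have apexes in more than $L^{1-\gamma}$ cells.
\end{lem}

\begin{proof}
Take $\kappa$ for $\varepsilon=1/12$ and put $\gamma=1/(12(4\kappa+9))$. Take the partition above with $s=\lceil n/L\rceil$. It has between $L/4$ and $L$ cells. Say that a cell \emph{avoids} a vertex set if its convex hull misses all planes spanned by that set. If $L_0$ is large, a given $\kappa$-set is avoided by all but an $L^{-1/4}$ fraction of the cells.

Choose $t=\lceil4(\kappa+2)\log n/\log L\rceil$ cells independently and uniformly at random. With probability at least $1-n^{-2}$, every $\kappa$-set is avoided by a chosen cell. Call this event $\mathcal G$. Let $G$ be the graph of pairs with apexes in more than $L^{1-\gamma}$ cells, and let $G'$ consist of the pairs of $G$ with an apex in every chosen cell. Since $L^t\le n^{4\kappa+9}$,
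\[\EE|G'|\ge L^{-\gamma t}|G|\ge n^{-1/12}|G|.\]
So it suffices to show that $\mathcal G$ implies $|G'|<\kappa n^{13/12}$.

Otherwise $G'$ has a nonplanar subgraph $F$ whose vertex set is avoided by a chosen cell $U$. Project $F$ from a vertex $c\in U$ onto a sphere around $c$. Two disjoint edges $P,P'$ of $F$ must cross in this drawing. Thus, after possibly exchanging them, the segment $P'$ meets the triangle $\conv(P\cup\{c\})$. This property depends only on the orientations of the quadruples among the five points, and these are the same for all $c\in U$. We may therefore take $c$ to be an apex of $P$. Then two disjoint faces intersect, a contradiction.
\end{proof}

We turn to the construction of PL embeddings. Lee and Nevo \cite{LN} embed hypergraphs whose edges share at most one vertex by thickening a graph. We extend their idea to pieces that can be shrunk towards a spine of dimension $m-1$. Distances in a complex are $\ell^1$-distances of barycentric coordinates.

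\begin{defi}[Thin pairs]
Let $K$ be a complex and $A$ a nonempty subcomplex of dimension at most $m-2$. The pair $(K,A)$ is \emph{thin} if there is a compact polyhedron $\Sigma$ with $A\subseteq\Sigma\subseteq K$ and $\dim\Sigma\le m-1$ such that, for every $\varepsilon>0$, some PL embedding $g\colon K\to K$ fixes $A$ pointwise and satisfies
\[\dist(y,\Sigma)\le\varepsilon\dist(y,A)\quad\text{for all }y\in g(K).\]
\end{defi}

We need two standard facts about compact polyhedra.
\begin{itemize}
\item (Unknotting \cite{Gug}.) If $d\ge2\dim X+2$, then any two PL embeddings of $X$ into $\RR^d$ differ by a PL homeomorphism of $\RR^d$.
\item (General position \cite[Theorem 5.3]{RS}.) If $X_0\subseteq X$ and $Y$ lie in $\RR^d$ and $\dim X+\dim Y<d$, then some PL homeomorphism of $\RR^d$ fixes $X_0$ and moves $X\setminus X_0$ off $Y$.
\end{itemize}

\begin{lem}\label{lem:glue}
Let the complex $K$ be the union of subcomplexes $K_1,\dots,K_r$, each of which has a PL embedding into $\RR^d$. Suppose that the pairs $(K_i,A_i)$ are thin and that $K_i\cap K_j=A_i\cap A_j$ for $i\ne j$. Then $K$ has a PL embedding into $\RR^d$.
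\end{lem}

\begin{proof}
Embed $A=\bigcup A_i$ linearly into $\RR^d$ and regard it as a subset. By unknotting, there are PL embeddings $\psi_i\colon K_i\to\RR^d$ that are the identity on $A_i$. Write $\Sigma_i$ for the image of the spine of $K_i$. Since $2(m-1)<d$, we can adjust $\psi_1,\psi_2,\dots$ in turn so that $\Sigma_i\setminus A_i$ misses $A\cup\bigcup_{j<i}\Sigma_j$. Then $\Sigma_i\cap\Sigma_j=A_i\cap A_j$ for $i\ne j$.

Take maps $g_i$ as in the definition, for a small $\varepsilon$. The maps $\psi_ig_i$ agree on the overlaps, so they define a PL map on $K$. Let $y$ lie in the images of both $\psi_ig_i$ and $\psi_jg_j$, where $i\ne j$. PL embeddings of compact polyhedra are bi-Lipschitz, so
\[\dist(y,\Sigma_i)+\dist(y,\Sigma_j)\le C\varepsilon\big(\dist(y,A_i)+\dist(y,A_j)\big),\]
with $C$ independent of $\varepsilon$. If $A_i\cap A_j=\emptyset$, this is impossible for small $\varepsilon$. Otherwise the right side is at most $2C\varepsilon\dist(y,A_i\cap A_j)$. As $\Sigma_i$ and $\Sigma_j$ are compact polyhedra, the left side is at least a fixed positive multiple of $\dist(y,\Sigma_i\cap\Sigma_j)$. For small $\varepsilon$ this forces $y\in A_i\cap A_j$. Both preimages of $y$ are then $y$ itself, so the map is injective.
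\end{proof}

\begin{lem}\label{lem:simplex}
A simplex $K$ with $k>m$ vertices and its $(m-2)$-skeleton $A$ form a thin pair.
\end{lem}

\begin{proof}
Let $c$ be the barycenter of $K$, and let $\Sigma$ be the cone over $A$ with apex $c$. Define $g$ linearly on the barycentric subdivision. It sends the barycenter $b$ of each face with at least $m$ vertices to $c+\varepsilon(b-c)$ and fixes all other barycenters. This rescales the edges at $c$, so $g$ is an embedding. Every $y\in g(K)$ has the form $(1-\lambda)a+\lambda(c+\varepsilon(z-c))$ with $a\in A$, $z\in K$ and $\lambda\in[0,1]$. Hence $\dist(y,\Sigma)\le2\lambda\varepsilon$. All coordinates of $y$ are at least $\lambda(1-\varepsilon)/k$, so $\dist(y,A)\ge\lambda(1-\varepsilon)/k$.
\end{proof}

\begin{lem}\label{lem:pairs}
Let $P_1,\dots,P_N$ be disjoint pairs, and let $K$ be a complex whose maximal faces are unions of $m$ of these pairs. Let $A$ consist of the faces with at most $m-1$ vertices that contain no $P_i$. Then $K$ embeds linearly into $\RR^{2m-1}$, and $(K,A)$ is thin.
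\end{lem}

\begin{proof}
Place each vertex $v$ at $(t_v,t_v^2,\dots,t_v^{2m-1})$, with the two vertices of each pair consecutive on this curve. For a maximal face $F$, the monic polynomial $\prod_{v\in F}(t-t_v)$ vanishes on $F$ and is positive on all other vertices. The difference of the polynomials of $F$ and $F'$ has degree at most $2m-1$. It gives an affine function that is negative on $F\setminus F'$, zero on $F\cap F'$ and positive on $F'\setminus F$. So we have an embedding.

Describe a point of $K$ by the sums $s_i$ and the differences $u_i$ of its two coordinates on $P_i$. Put $\delta_i=s_i-|u_i|\ge0$, and let $\mu$ be the $m$-th largest of the $s_i$. Then $A$ is given by $\mu=\delta_1=\dots=\delta_N=0$. Let $\Sigma$ be the union of $\Sigma_0=\{u_1=\dots=u_N=0\}$ and the sets
\[\Sigma_i=\{\mu=0,\ \delta_j=0\text{ for }j<i,\ u_j=0\text{ for }j>i\},\qquad1\le i\le N.\]
Each of them has dimension at most $m-1$, and $A\subseteq\Sigma_N$.

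For $M\ge2$, let $g$ keep all $s_i$ and replace $u_i$ by
\[u_i'=\operatorname{sign}(u_i)\max\big(|u_i|/M,\ |u_i|-M^i\beta_i\big),\qquad\text{where }\beta_i=\mu+\sum_{j<i}\delta_j.\]
This is a PL map $K\to K$ that fixes $A$. It is injective, because $u_i'$ is strictly increasing in $u_i$ when $s$ and $u_1,\dots,u_{i-1}$ are given.

Let $y=(s,u')$ be an image point. Put $\delta_j'=s_j-|u_j'|$ and $D=\mu+\sum_j\delta_j'$. Then $D=O(\dist(y,A))$, with constants independent of $M$. Let $i$ be the largest index with $|u_i'|\ne|u_i|/M$, or $i=0$ if there is none. For $j>i$ we have $\delta_j'\ge s_j/2$, and so $|u_j'|\le2D/M$. If $i\ge1$, then $M^i\beta_i\le\delta_i'\le D$. This gives $\mu\le D/M$ and, for $j<i$,
\[\delta_j'\le\delta_j+M^j\beta_j\le2M^{i-1}\beta_i\le2D/M.\]
Thus $y$ satisfies the equations of $\Sigma_i$ up to errors $2D/M$, and $\dist(y,\Sigma_i)=O(D/M)$. Now let $M$ be large.
\end{proof}

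One case in $\RR^4$ needs a separate argument. The \emph{L-hypergraph} has vertex set $\{1,\dots,N\}^2$ and the edges $\{(x,y),(x',y),(x,y')\}$ with $x<x'$ and $y<y'$. Cooper and Mubayi \cite{CM} used it as an example with small independence number.

\begin{lem}\label{lem:L}
The L-hypergraph has a PL embedding into $\RR^4$.
\end{lem}

\begin{proof}
Take three copies $a_{xy},b_{xy},c_{xy}$ of each vertex, and replace the edge above by the triangle $c_{xy}a_{x'y}b_{xy'}$. Put the $a_{xy}$ on a line in $\RR^3$, with those of equal $y$ consecutive. Put the $b_{xy}$ on a line skew to it, with those of equal $x$ consecutive. Segments between the two lines meet only in endpoints, and the tetrahedra $T_{xy}=\conv\{a_{iy},b_{xi}:1\le i\le N\}$ have disjoint interiors. Placing $c_{xy}$ in $\RR^4$ above an interior point of $T_{xy}$ therefore gives a linear embedding.

The sides $ca$, $cb$ and $ab$ correspond bijectively to the horizontal, vertical and descending pairs of the grid. So merging the three copies of each vertex identifies nothing but vertices. To merge two vertices of a $2$-complex in $\RR^4$, join them by a PL arc that otherwise misses the complex. A small regular neighborhood of the arc is a ball that meets the complex in two disjoint cones. Replace these by a single cone over the union of their bases.
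\end{proof}

\section{Bounding the weak chromatic number}\label{sec:weak}

\begin{remark}\label{rem}
a) Let $f(n)$ be $n^\theta$ with $\theta>0$, or $(n/\log\log n)^{1/3}$. Suppose that all hypergraphs in one of our classes satisfy $\alpha(H)=\Omega(n/f(n))$. Embeddability passes to induced subhypergraphs, so $O(f(n))$ colors halve the number of uncolored vertices. Summing a geometric series gives $\chi(H)=O(f(n))$.

b) For lower bounds we use $\chi(H)\ge n/\alpha(H)$ and the monotonicity of $\chi\PL_{d,k}(n)$ in $n$.
\end{remark}

\begin{thm}\label{thm:up1}
For $m<k\le d+1$ we have $\chi_{d,k}(n)\le\chi\PL_{d,k}(n)=O(n^{(m-1)/(k-1)})$.
\end{thm}

\begin{proof}
Keep each vertex with probability $p=cn^{-(m-1)/(k-1)}$. By Corollary~\ref{cor:edges}, the expected number of surviving edges is $O(p^kn^m)$, which is at most $pn/2$ for small $c$. Deleting one vertex from each of them shows $\alpha(H)\ge pn/2$. Apply Remark~\ref{rem}.
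\end{proof}

For hypergraphs with small codegrees, this deletion argument can be improved by a power of $\log n$ \cite{AKPSS,DLR}. Embedded hypergraphs may have large codegrees, and Theorem~\ref{thm:lo2} will show that in general no improvement is possible. For linear embeddings into $\RR^3$ we use Lemma~\ref{lem:apex} in place of a codegree condition. We first isolate the probabilistic part of the argument.

A $4$-uniform hypergraph is \emph{split} if every edge is partitioned into two pairs, its \emph{parts}. The other four pairs in the edge are its \emph{cross pairs}. Let $\Gamma$ be the graph on the set of all parts in which the two parts of each edge are adjacent. Neighbors and degrees of parts refer to $\Gamma$. A \emph{crossed cycle} consists of distinct edges $e_1,e_2,e_3$ and distinct vertices $v_1,v_2,v_3$ with $v_i,v_{i+1}\in e_i$ (indices modulo $3$), such that $v_iv_{i+1}$ is a cross pair of $e_i$ for some $i$.

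\begin{prop}\label{prop:process}
Let $T,J\to\infty$. Let $b_1,\dots,b_J$ be positive integers, and put
\[a_j=b_1\cdots b_j,\qquad x_0=1,\qquad x_j=2a_jx_{j-1},\qquad M=x_J^{2J}.\]
Let $H$ be a split hypergraph on $N$ vertices in which every part has a sequence of $J$ labels and every edge $e$ has a depth $\dep(e)\in\{0,\dots,J\}$. Assume the following.
\begin{enumerate}
\item[(a)] Every vertex lies in $O(T^3)$ edges, $\sum_ex_{\dep(e)}=O(NT^3)$, and $M=T^{o(1)}$.
\item[(b)] A cross pair of an edge lies in no other edge.
\item[(c)] The three edges of every crossed cycle form a triangle of $\Gamma$.
\item[(d)] For every part $R$ and every $j$, the $j$-th labels of the neighbors of $R$ belong to a list of size $b_j$.
\item[(e)] If $e$ lies in a triangle of $\Gamma$ and its parts have the same first $j$ labels, then $\dep(e)\ge j$.
\end{enumerate}
Then $\alpha(H)=\Omega(NJ^{1/3}/T)$.
\end{prop}

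We select vertices at rates that are martingales, as in Martinsson's process for triangle-free graphs \cite{Mar}. The draws below adapt Johansson's device \cite{Joh} of favoring one random color class of a neighborhood; see also \cite{Dha}. The additional difficulties here are that $\Gamma$ lives on pairs of vertices and that the labels are not proper colorings.

\begin{proof}
Only $O(NT^{1/2})$ parts have degree above $T^{5/2}$. Call them \emph{exceptional} and delete the edges that contain them. This preserves the hypotheses, and we return to these pairs at the end. Now $\sum_P\deg(P)^2=O(NT^{11/2})$. Put $\tau=\varepsilon J^{1/3}$ for a small constant $\varepsilon$, and $\pi=\tau M/T$. The sign $\lesssim$ hides factors $T^{o(1)}$, so that $\pi\lesssim1/T$.

\medskip\noindent\emph{Step 1: The process.}
Time runs through $[0,\tau]$. Each vertex is \emph{active}, \emph{selected} or \emph{retired}, and $I$ is the set of selected vertices. A vertex $v$ has a weight $r_v$ and a cost $c_v$. A pair $P$ has a weight $\xi_P$ and a level $\ell_P$. At the start all vertices are active, all weights are $1$, and all costs and levels are $0$. A pair is \emph{live} if $\xi_P>0$ and $\ell_P<J$. Only live parts ever change. Put $X_{uv}=\xi_{uv}-1$ and $X_{vv}=0$.

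Let $\lambda_z=r_z/T$ if $z$ is active, and $\lambda_z=0$ otherwise. For a part $R$ let $\rho_R=\lambda_z$ if $R\setminus I=\{z\}$, and $\rho_R=0$ otherwise. Let $\sigma_P$ be the sum of $\rho_R$ over the neighbors $R$ of $P$. There are two kinds of events.
\begin{itemize}
\item \emph{Selection of $z$}, at rate $\lambda_z$. For each part $R$ with $R\setminus I=\{z\}$, all live neighbors of $R$ are \emph{killed}, that is, their weights become $0$. For each active $v\ne z$, multiply $r_v$ by $\xi_{zv}$ and add $\ell_{zv}$ to $c_v$. Then $z$ joins $I$.
\item \emph{Draw at $R$}, at rate $\rho_R$. Choose independently and uniformly one label from each of the $J$ lists of $R$. A live neighbor of $R$ of level $\ell-1$ is \emph{promoted} if its first $\ell$ labels are the chosen ones, and is killed otherwise. A promotion raises the level to $\ell$ and multiplies the weight by $2a_\ell$.
\end{itemize}
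If a pair $uv$ with $u\in I$ and $v$ active is killed or promoted, then $r_v$ is multiplied by the same factor as $\xi_{uv}$, and a promotion adds $1$ to $c_v$. Between events, an active vertex evolves by
\[\dot r_v=-r_v\sum_z\lambda_zX_{zv},\qquad\dot c_v=\sum_{z\ne v}\lambda_z\one[\xi_{zv}=0].\]
It retires as soon as $c_v\ge J$. The weight and cost of a vertex that is not active stay constant.

We attribute to a vertex $z$ its selection, the draws at parts $R$ with $R\setminus I=\{z\}$, and the terms with index $z$ in the differential equations. An event attributed to $z$ can change a pair $P\ni v$ only if $vz$ is a cross pair of an edge with part $P$. By (b), $P$ is then unique and $vz$ is not a part. So each event changes at most one pair containing $v$, and acts on $r_v$ and $c_v$ through at most one pair.

We always have $\xi_P\in\{0,x_{\ell_P}\}$, $c_v\le2J$ and $r_v\le x_J^{c_v}\le M$. A neighbor $R$ of a live pair $P$ kills it by a selection at rate $\rho_R$. At the same rate, a draw at $R$ multiplies $\xi_P$ by a factor of mean $2$, by (d). Therefore all $\xi_P$ and all $r_v$ are martingales.

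The set $I$ is independent. Indeed, let $v$ be the last unselected vertex of an edge with parts $P=uv$ and $Q$. Since $Q\subseteq I$, the pair $P$ is not live. As long as $v$ is active, $r_v$ has the factor $\xi_P$ and $c_v\ge\ell_P$. So $r_v=0$ or $v$ is retired.

We will prove that at all times
\begin{equation}\label{eq:goal}
\sum_v\EE[r_vc_v]=O(N\tau^3),
\end{equation}
with a constant independent of $\varepsilon$. This suffices. We have $\EE r_v=1$, the event $v\in I$ contributes at most $M\pi=o(1)$ to this expectation, and retirement contributes at most $\EE[r_vc_v]/J$. Hence, for small $\varepsilon$, the final set satisfies
\[\EE|I|=\int_0^\tau\sum_v\EE\lambda_v\,dt\ge\frac{N\tau}T\big(1-o(1)-O(\varepsilon^3)\big)\ge\frac{N\tau}{2T}.\]

\medskip\noindent\emph{Step 2: Correlations are small.}
Put $Y_{uv}=\sum_z\lambda_zX_{zu}X_{zv}$. We claim that at all times
\begin{equation}\label{eq:small}
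\sum_P\Pr[X_P\ne0]\lesssim NT\qquad\text{and}\qquad\sum_P\EE Y_P^2\lesssim N.
\end{equation}
Realize the process by thinning independent Poisson clocks of rate $M/T$, one for each vertex and one for each part. Then $I$ is contained in the set $S$ of vertices whose clock rings, and each clock rings with probability at most $\pi$. If $X_P\ne0$, then for some neighbor $R$ of $P$, two of the three clocks of $R$ and its vertices ring. This has probability at most $3\pi^2\deg(P)$, which gives the first bound.

If distinct parts $P,P'$ share a vertex, then all their neighbors are pairwise disjoint by (b), so these two clock events are independent. Consequently the closed walks with a repeated vertex contribute $\lesssim NT^2$ to $\EE\tr X^4$.

Now let $v_1v_2v_3v_4$ be a closed walk along parts, with four distinct vertices. No event changes two consecutive pairs of the walk. Suppose that an event attributed to $z$ changes $v_1v_2$ and $v_3v_4$, through edges $f$ and $f'$. Together with an edge $g$ that has the part $v_2v_3$, these form a crossed cycle on $z,v_2,v_3$. But $v_2$ lies in different parts of $f$ and $g$, contrary to (c). So the four martingales $X_{v_iv_{i+1}}$ never jump together. Their product is then a martingale, and its mean is $0$.

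Thus $\EE\tr X^4\lesssim NT^2$. Finally, $0\preceq Y\preceq(M/T)X^2$ in the positive semidefinite order. Hence $\sum_{u,v}Y_{uv}^2\le(M/T)^2\tr X^4$, which proves \eqref{eq:small}.

\medskip\noindent\emph{Step 3: Weights of edges.}
Let $e$ be an edge with parts $P$ and $Q$. With $\ell=\min(\ell_P,\ell_Q)$, put $\omega_e=x_{\max(\dep(e),\ell)}/x_\ell$. This quantity starts at $x_{\dep(e)}$, never increases, and is at least $1$. For a set $A\subseteq e$ with at most one vertex in each part, define
\[Z_{e,A}=\omega_e\,\one[A\subseteq I,\ e\setminus A\text{ active}]\prod_{v\in e\setminus A}r_v\prod_{P'\in\{P,Q\},\ P'\cap A=\emptyset}\xi_{P'}.\]
Write $\LL$ for the expected rate of change given the current state. Retirements can only decrease $Z=Z_{e,A}$, so we ignore them. We claim that
\begin{equation}\label{eq:Z}
\LL Z_{e,A}\le\frac1T\sum_{a\in A}Z_{e,A\setminus\{a\}}+M^{O(1)}\one[A\subseteq I]\Big(\frac1T+\sum_{P'\in\{P,Q\},\ P'\cap A=\emptyset}|Y_{P'}|\Big).
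\end{equation}
To see this, we bound the contribution attributed to each vertex $z$.

\emph{Case 1: $z\in e$.} The selection of $a\in A$ has rate $r_a/T$ and raises $Z$ from $0$ to at most $Z_{e,A\setminus\{a\}}/r_a$. This gives the first term of \eqref{eq:Z}. After the selection of any other vertex of $e$ we have $Z=0$. By (b), the only relevant draws are those at $P$ and $Q$. These draws and the differential equations contribute at most $M^{O(1)}\one[A\subseteq I]/T$.

\emph{Case 2: $z\notin e$, and no $zv$ with $v\in e$ is a cross pair.} The events attributed to $z$ change no pair that meets $e$. By (c), the vertices $v\in e$ for which $zv$ is a part all lie in one part $uu'$ of $e$. The contribution is
\[\lambda_zZ\Big(\prod_{v\in e\setminus A}(1+X_{zv})-1-\sum_{v\in e\setminus A}X_{zv}\Big).\]
It equals $\lambda_zZX_{zu}X_{zu'}$ if $u,u'\notin A$, and $0$ otherwise.

\emph{Case 3: $z\notin e$, and $zv$ is a cross pair of an edge $f$ for some $v\in e$.} Let $R$ be the part of $f$ containing $z$. By (b), $R$ is disjoint from $e$. Any other edge through $z$ that meets $e$ avoids $v$, so it forms a crossed cycle with $e$ and $f$. By (c), the edges through $z$ that meet $e$ are therefore either $f$ alone, or $P\cup R$ and $Q\cup R$. In both situations $X_{zu}=0$ for all $u\in e$. Only the selection that completes $R$ and the draws at $R$ matter, and both have rate $\rho_R$.

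If $f$ is alone, these events act only through the pair $f\setminus R$, whose weight enters $Z$ at most once. Their mean factors add up to at most $2$, so the contribution is at most $0$.

In the other situation nothing happens unless $P$ or $Q$ is live. Then the selection makes $Z=0$, and we must check that the draw has mean factor at most $2$. This is clear if only one of the two is live. Suppose that both are live, with levels $\ell\le\ell'$. They can both be promoted only if their first $\ell+1$ labels agree, and then $\dep(e)\ge\ell+1$ by (e). The joint promotion has probability at most $1/a_{\ell'+1}$. It multiplies the weights by $2a_{\ell+1}$ and $2a_{\ell'+1}$, and it divides $\omega_e$ by $2a_{\ell+1}$. So the mean factor is at most $2$.

The vertices $z$ of Cases 1 and 3 contribute nothing to $Y_P$ and $Y_Q$. Summing over $z$ proves \eqref{eq:Z}.

Let $\zeta_j=\sum_e\sum_{|A|=j}\EE Z_{e,A}$ for $j=0,1,2$. The expected error terms of \eqref{eq:Z} with $|A|=j$ add up to $\lesssim NT^{11/4-j}$. Indeed, the terms $1/T$ give $\lesssim NT^{2-j}$. For $j=0$, Cauchy--Schwarz and \eqref{eq:small} give $\sum_P\deg(P)\EE|Y_P|\lesssim NT^{11/4}$. For $j=1$, let $n_P$ be the number of vertices of $S$ in the neighbors of $P$, which are pairwise disjoint. Then
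\[\sum_P\EE n_P^2\le\sum_P\big(4\pi^2\deg(P)^2+2\pi\deg(P)\big)\lesssim NT^{7/2},\]
and so $\sum_P\EE[n_P|Y_P|]\lesssim NT^{7/4}$. For $j=2$ there are no further terms. Initially $\zeta_0=O(NT^3)$ by (a), and $\zeta_1=\zeta_2=0$. Integrating \eqref{eq:Z} for $j=0,1,2$ in turn yields
\begin{equation}\label{eq:zeta}
\zeta_j=O(NT^{3-j}\tau^j).
\end{equation}

\medskip\noindent\emph{Step 4: Costs.}
Put $\psi_P=\xi_P\ell_P+\one[\xi_P=0]$. For a part $P=uv$ let $W_P=r_ur_v\psi_P$ if $u$ and $v$ are active, and $W_P=0$ otherwise. Note that $W_P\le M^{O(1)}\one[X_P\ne0]$. For live $P$, the rules give $\LL\psi_P\le\sigma_P(2+2\xi_P)\le4\sigma_P\xi_P$.

Apply the case distinction of Step 3 to an edge with part $P$. Apart from the selections in Case 2, and those of $u$ and $v$, every event changes at most one of $r_u$, $r_v$ and $\psi_P$. Therefore, while $u$ and $v$ are active,
\[\LL W_P\le4r_ur_v\xi_P\sigma_P+W_P\big(|Y_P|+2M/T\big).\]
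Summed over $P$, the first term has mean at most $4\zeta_1/T$. The second has mean $\lesssim NT^{1/2}$, by Cauchy--Schwarz and \eqref{eq:small}. So $\sum_P\EE W_P=O(NT\tau^2)$ by \eqref{eq:zeta}.

Since $r_v$ is a martingale, an active vertex satisfies
\[\LL(r_vc_v)\le r_v\Big(\sum_{z\ne v}\lambda_z\psi_{zv}+2\sum_{u\in I}\sigma_{uv}\Big).\]
Summed over $v$, this has mean at most $(2\sum_P\EE W_P+4\zeta_2)/T=O(N\tau^2)$. Integration gives \eqref{eq:goal}.

Finally, the expected number of exceptional pairs inside $I$ is $O(NT^{1/2}\pi^2)=o(N/T)$. Removing one vertex from each leaves an independent set of the original hypergraph.
\end{proof}

\begin{thm}\label{thm:up2}
We have $\chi_{3,4}(n)=O\big((n/\log\log n)^{1/3}\big)$.
\end{thm}

\begin{proof}
Let $H$ be as in Lemmas~\ref{lem:link} and~\ref{lem:apex}. Put $q=n^{1/3}$, $h=n^{1/10}$ and $T=n^{1/100}$. As in \cite{DLR}, we pass to a random subset to remove unwanted configurations. Call a family of $j$-sets of vertices, where $j\le9$, \emph{rare} if it has $O(nq^{j-1}/h)$ members. If vertices are kept independently with probability $T/q$, then the expected number of surviving members is $o(n/q)$.

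The \emph{codegree} of a pair is the number of edges containing it. By Lemma~\ref{lem:link}, every vertex lies in $O(n)$ edges, and hence in $O(n/t)$ pairs of codegree at least $t$. The following families are rare.

(1) \emph{Pairs of codegree at least $hq^2$.} There are $O(nq/h)$ of them.

(2) \emph{Edges containing two intersecting pairs of codegree at least $h$.} By Lemma~\ref{lem:link} there are $O(n^2/h)$ of them.

From now on we consider only edges that contain no member of (1) or (2). Split each of them so that its cross pairs have codegree less than $h$.

(3) \emph{Unions of two edges that share a cross pair of one of them.} There are $O(n^2h)$ of these, and each has at least five vertices. Any other two edges that intersect do so in one vertex or in a common part.

(4) \emph{Crossed cycles that contain no member of (3) and are not triangles of $\Gamma$.} We claim that one of the three edges has both a cross pair inside the union of the other two and a vertex outside it. Let the edges be $e,f,f'$, where the pair of the cycle in $f$ is a cross pair. If $f\subseteq e\cup f'$, then $f\cap e$ and $f\cap f'$ are the two parts of $f$, and $e\cap f'$ is disjoint from $f$. Since we do not have a triangle of $\Gamma$, the set $e\cap f'$ is a single vertex. Then $e$ has the claimed property.

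The other two edges span $i\in\{6,7\}$ vertices and can be chosen in $O(nq^{i-1}h)$ ways. There are then $O(h)$ choices for the third edge, which adds a vertex. As $h^3\le q$, the family is rare.

(5) \emph{Triangles of $\Gamma$ with a part of codegree at most $q^2/h$.} There are $O(n^2q^2/h)$ of them, each on six vertices.

Next we define labels. Take $\gamma$ and $L_0$ from Lemma~\ref{lem:apex}. For a large constant $B$, put $L_j=L_0^{B^j}$ and $b_j=\lfloor L_j^{1-\gamma}\rfloor$. In the notation of Proposition~\ref{prop:process},
\[\log x_j\le j\log2+(1-\gamma)\sum_{i\ge0}(i+1)B^{-i}\log L_j\le(1-\gamma/2)\log L_j.\]
Let $J$ be maximal with $B^J\le\sqrt{\log n}$. Then $J=\Theta(\log\log n)$, and both $L_J$ and $M$ are $n^{o(1)}$. For $1\le j\le J$, apply Lemma~\ref{lem:apex} with $L=L_j$ to get a partition $\Pi_j$. One more family is rare.

(6) \emph{Pairs with apexes in more than $b_j$ cells of $\Pi_j$, for some $j$.} There are $O(Jn^{7/6})$ of them.

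Choose a representative vertex in each part. The $j$-th label of the part is the cell of $\Pi_j$ containing its representative. If both parts of an edge $e$ have codegree above $q^2/h$, let $\dep(e)$ be the largest $j$ such that their first $j$ labels agree. Otherwise put $\dep(e)=0$.

Suppose that $\dep(e)\ge j\ge1$, and let $v$ be the representative of a part of $e$. Let $X$ consist of the cell of $v$ in $\Pi_j$ and of all $w$ for which $vw$ has codegree above $q^2/h$. Then $e$ contains $v$ and two further vertices of $X$, and $|X|=O(n/L_j+qh)=O(n/L_j)$. By Lemma~\ref{lem:link}, only $O(n^2/L_j)$ edges have depth at least $j$. Hence
\[\sum_ex_{\dep(e)}=O(n^2)\Big(1+\sum_{j\ge1}L_j^{-\gamma/2}\Big)=O(n^2).\]

Now keep each vertex with probability $T/q$. With positive probability the sample has $\Theta(nT/q)$ vertices, contains $o(n/q)$ members of (1)--(6), and satisfies $\sum_ex_{\dep(e)}=O(nT^4/q)$. Delete one vertex from each of these members. Then delete all vertices of degree above $CT^3$, for a large constant $C$. There remain $N=\Theta(nT/q)$ vertices.

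The induced hypergraph satisfies (a) of Proposition~\ref{prop:process}. It satisfies (b) by (3), (c) by (4), (d) by (6) after padding the lists, and (e) by (5). Therefore $\alpha(H)=\Omega(J^{1/3}n/q)$, and Remark~\ref{rem} completes the proof.
\end{proof}

The rest of this section gives lower bounds. The next lemma is a partite form of a theorem of R\"odl and \v Si\v najov\'a \cite{RSi} on partial Steiner systems.

\begin{lem}\label{lem:steiner}
Let $2\le m<k$. For large $N$ there are an integer $u=O\big(N^{\frac{k-m}{k-1}}(\log N)^{\frac1{k-1}}\big)$ and a $k$-uniform hypergraph on $N$ vertices with the following properties. Any two edges share at most $m-1$ vertices, and for any disjoint $u$-sets $U_1,\dots,U_k$ some edge has one vertex in each $U_i$.
\end{lem}

\begin{proof}
Choose $t=\lfloor cN^m\rfloor$ independent uniform $k$-sets, one after another. Keep a set if it shares at most $m-1$ vertices with every earlier one. Fix $U_1,\dots,U_k$. A chosen set blocks at most $2^ku^{k-m}$ of the $u^k$ transversals, and it blocks none unless it has at least $m$ vertices in $\bigcup U_i$. The number of chosen sets of this kind is binomial with mean $O(cu^m)$. For small $c$, Chernoff's bound shows that at most half of the transversals are ever blocked, except with probability $e^{-\Omega(u^m)}$.

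While at most half are blocked, each step keeps a transversal with probability at least $(u/N)^k$. So no transversal is kept with probability at most $e^{-\Omega(u^m)}+e^{-t(u/N)^k}$. If $u^{k-1}$ is a large multiple of $N^{k-m}\log N$, this is $o(N^{-ku})$, and a union bound applies.
\end{proof}

\begin{thm}\label{thm:lo1}
For $m<k\le d+1$ we have $\chi\PL_{d,k}(n)=\Omega\big((n^{m-1}/\log n)^{1/(k-1)}\big)$.
\end{thm}

\begin{proof}
Take the hypergraph of Lemma~\ref{lem:steiner} with $N=n$. Its independence number is less than $ku$. Each edge is a simplex that embeds into $\RR^d$, and two edges meet only in their $(m-2)$-skeleta. Lemmas~\ref{lem:glue} and~\ref{lem:simplex} give a PL embedding.
\end{proof}

To remove the logarithm we color pairs of vertices and let the pigeonhole principle produce edges. This requires colorings in which large vertex sets see many colors.

\begin{lem}\label{lem:colors}
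For every $\eta>0$ there is a constant $C$ such that, for all large $q$, there are proper edge colorings $\phi_1,\dots,\phi_q$ of $K_q$ from one set of $q$ colors with the following property. Let $D$ be a set of at most $q^{1-\eta}$ colors, let $W\le q$, and suppose that $\phi_w$ uses only colors from $D$ on the vertex set $A_w$, for $w=1,\dots,W$. Then
\[\sum_{w=1}^W|A_w|\le C(|D|+W).\]
\end{lem}

\begin{proof}
Let $\phi(xy)=x+y\bmod q$. Obtain the $\phi_w$ from $\phi$ by independent uniform permutations of the colors. Choose $s$ such that $b=\binom s2$ satisfies $\eta b\ge s+3$. A \emph{packing} is a family of pairs $(w,S)$ with $|S|=s$ such that, for each $w$, all edges inside the sets $S$ listed with $w$ have different colors under $\phi$.

Fix a set $D$ of size $j$, where $1\le j\le q^{1-\eta}$, and a packing with $j$ members. The $jb$ edges of the packing all receive colors in $D$ with probability at most $q^{-\eta jb}$. There are at most $q^{(s+2)j}$ choices of $D$ and the packing, and $\sum_{j\ge1}q^{-j}<1$. So we can fix the colorings such that every packing colored from such a set $D$ has fewer than $|D|$ members.

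Now build a packing greedily inside each $A_w$, one vertex at a time. When $i$ sets are complete, at most $(i+1)b$ colors are in use. As the coloring is proper, each vertex of the current set rules out itself and at most $(i+1)b$ other vertices. If we get stuck after $i_w$ complete sets, then $|A_w|\le2sb(i_w+1)$. Since $\sum_wi_w\le|D|$, we can take $C=2sb$.
\end{proof}

\begin{thm}\label{thm:lo2}
If $k=2m$ or $(d,k)=(4,3)$, then $\chi\PL_{d,k}(n)=\Theta(n^{(m-1)/(k-1)})$.
\end{thm}

\begin{proof}
The upper bound is Theorem~\ref{thm:up1}. In an independent set of the L-hypergraph, every point is the last one of its row or of its column. So $\alpha\le2N$, and Lemma~\ref{lem:L} settles the case $(4,3)$.

Let $k=2m$. By Bertrand's postulate we may assume that $n=p^{2m-1}$ for a large prime $p$. Put $q=p^{m-1}$, $W=p^{m-2}$ and $\eta=1/(4m(m-1))$. Divide the vertices into \emph{blocks} $B_{xy}$ with $(x,y)\in\FF_p^2$, and divide each block into $W$ \emph{groups} of size $q$. The colors are the $p^m$ polynomials over $\FF_p$ of degree less than $m$. Color the pairs in the $w$-th group of $B_{xy}$ by $\phi_w$ from Lemma~\ref{lem:colors}, using the $q$ polynomials $f$ with $f(x)=y$. Our hypergraph has two types of edges.
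\begin{enumerate}
\item[(i)] All unions of $m$ pairs that have the same color and lie in blocks with distinct values of $x$.
\item[(ii)] If $m\ge3$, place the hypergraph of Lemma~\ref{lem:steiner} on each block, and keep those edges that meet every group at most once.
\end{enumerate}

\emph{Embedding.} Let $K_f$ be the complex of the edges of type (i) with color $f$. The pairs of color $f$ are disjoint, so Lemma~\ref{lem:pairs} applies to $K_f$. Two vertices of a face of $K_f$ with the same value of $x$ form a pair of color $f$. Hence the vertices of a common face of $K_f$ and $K_{f'}$, where $f\ne f'$, have distinct values of $x$. These values are roots of $f-f'$, so there are at most $m-1$ of them. An edge of type (ii) meets a face of $K_f$ in at most one vertex, and it meets another edge of type (ii) in at most $m-1$ vertices. Thus Lemma~\ref{lem:glue} applies to the complexes $K_f$ together with the simplices of type (ii), and it gives a PL embedding into $\RR^d$.

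\emph{Independent sets.} Let $I$ be independent, and let $D_{xy}$ be the set of colors of pairs in $I\cap B_{xy}$. As $I$ contains no edge of type (i), every polynomial belongs to at most $m-1$ of these sets. Hence
\begin{equation}\label{eq:D}
\sum_{x,y}|D_{xy}|\le mp^m.
\end{equation}
By Lemma~\ref{lem:colors}, the blocks with $|D_{xy}|\le q^{1-\eta}$ together contain at most $C(mp^m+p^2W)=O(p^m)$ vertices of $I$.

By \eqref{eq:D}, there are at most $mp^{1+1/(4m)}$ other blocks. In such a block every group has at most $|D_{xy}|+1\le2|D_{xy}|$ vertices of $I$, because the coloring is proper. So the $k-1$ fullest groups of these blocks contribute $O(p^m)$ in total. If $m=2$, no further groups exist.

Let $m\ge3$, and take $u$ from Lemma~\ref{lem:steiner} with $N=p^{2m-3}$. Then $u=O(p^{m-1-1/(2m-1)}\log p)$. As $I$ contains no edge of type (ii), a block cannot have $k$ disjoint families of groups with at least $u$ vertices of $I$ in each family. So each remaining group has fewer than $u$ vertices of $I$. Forming families greedily shows that the remaining groups of a block have fewer than $2ku$ such vertices together. Their total contribution is therefore $O(p^{1+1/(4m)}u)=o(p^m)$.

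Altogether $|I|=O(p^m)$, and the chromatic number is $\Omega(p^{m-1})=\Omega(n^{(m-1)/(2m-1)})$.
\end{proof}

Theorems~\ref{thm:up2} and~\ref{thm:lo2} together give the separation.

\begin{cor}
We have $\chi\PL_{3,4}(n)/\chi_{3,4}(n)=\Omega((\log\log n)^{1/3})$. In particular, the maximum chromatic numbers for linear and for PL embeddings differ for all large $n$.
\end{cor}

\section{Conclusions and open questions}

For PL embeddings we have found the exponent of the maximum chromatic number for all $d\ge3$ and all $k$. In every such dimension we have also found the order of magnitude for the uniformity $k=2\lceil d/2\rceil$. In the cases not covered by Theorem~\ref{thm:lo2}, a factor $(\log n)^{1/(k-1)}$ remains. The first of them is that of triangles in $\RR^3$, where the order lies between $\sqrt{n/\log n}$ and $\sqrt n$.

We have not determined the exponent for linear embeddings. Our lower bounds use PL embeddings, and Theorem~\ref{thm:up2} shows that the order $n^{(m-1)/(k-1)}$ cannot always be reached by linear ones. It would be interesting to know whether $\chi\PL_{d,k}(n)/\chi_{d,k}(n)$ grows like a power of $n$ for some $d$ and $k$.

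\end{document}
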